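\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=(\alph*)}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\DeclareMathOperator{\capa}{cap}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\sD}{\mathsf D}
\newcommand{\dd}{\mathrm d}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\eps}{\varepsilon}

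\begin{document}
\title[Interlacements and their clocks]{Traces of random walks under Benjamini--Schramm convergence: interlacements and their clocks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small {\bf Abstract:}
We study the visits of a stationary reversible random walk on a large finite graph to the neighbourhood of a reference vertex, over a time proportional to the volume. Dereich coupled these visits with an interlacement on the local limit, provided that the graph and its limit can be explored together for as long as the walk needs to mix. We work under plain Benjamini--Schramm convergence. For an arbitrary reference vertex we give a necessary and sufficient condition for this coupling to exist. For a uniformly chosen vertex we prove a limit theorem with no assumption on mixing, degrees or rates of convergence: the visits always form an interlacement, with its levels turned into times by an explicit subordinator. In the transient case with uniformly integrable weights, the time change is trivial exactly when the resistance between two large typical balls is small. As an application we obtain the coupling for every supercritical configuration model with converging degree distribution and mean.}
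\end{quote}

\medskip
{\footnotesize\noindent\emph{MSC Classification:} Primary 05C81. Secondary 05C80, 60J27, 60G55.}

\tableofcontents

\section{Introduction}

This article concerns the traces that a random walk on a large finite graph leaves near a root vertex. Suppose that the rooted graphs converge in the sense of Benjamini and Schramm \cite{BS01}, and run the walk for a time of the order of the volume. We ask how much of the resulting local picture is determined by the limit graph.

The natural candidate for the limit is the random interlacement of Sznitman \cite{Szn10}, which was constructed on general transient graphs by Teixeira \cite{Tei09}. It describes the local picture on tori of dimension at least three \cite{Win08} and on locally tree-like regular expanders \cite{CTW11}. On discrete cylinders one finds an interlacement whose level is a Brownian local time, see \cite{Szn09,Win10}.

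The work closest to ours is that of Dereich \cite{Der24}. Theorem~1.1 there treats general weighted random graphs and couples the entrance times and path segments of the walk with an interlacement, in total variation. It assumes \emph{exploration convergence}, a quantitative strengthening of local convergence, which has to persist along the walk beyond the worst-case mixing time. An application thus needs both a mixing estimate and a rate of convergence.

We remove both requirements. Theorem~\ref{thm:crit} gives a necessary and sufficient condition for the conclusion of \cite[Theorem~1.1]{Der24}, with arbitrary roots. This condition can fail, even for tori. Theorem~\ref{thm:clock} shows that for a uniformly chosen root only the times can go wrong: the paths are always those of the interlacement, and the global geometry enters through a single random clock. Theorem~\ref{thm:geom} expresses the triviality of this clock in terms of effective resistances. It yields the coupling whenever the graph cannot be split into macroscopic parts by deleting a vanishing fraction of the vertices.

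Exponential approximations of hitting times go back to Aldous and Brown \cite{AB92} and earlier; see \cite{BHT26} for a recent refinement. Our criterion is a relative of the uniform transience conditions used for transitive graphs in \cite{BK05,Her18,BHT22}. Our proofs use the resolvent and bounds in the Dirichlet norm in place of mixing. For uniform roots the key fact is that slow eigenfunctions are almost constant near a typical vertex. It follows from a trace identity in the spirit of Foster's theorem, and it is analogous to the convergence of uniform spanning trees to the wired forest \cite[Section~7]{AL07}. We do not consider times of larger order than the volume, nor the giant component of the vacant set.

\subsection{The setup}

We use the framework of \cite{Der24}. A \emph{graph} $G$ is a connected, locally finite multigraph with positive vertex weights $(\alpha_x)_{x\in V}$ and positive edge weights. Vertices are labelled by elements of a fixed countable set. For $x\ne y$ let $\beta_{xy}$ be the total weight of the edges between $x$ and $y$, and put $\beta_{xx}=0$. The random walk $X$ jumps from $x$ to $y$ at rate $\beta_{xy}/\alpha_x$. We denote its laws by $P^x$, its generator by $L$, and the entrance time of a set $B$ by $T_B$. Put
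$$
p_t(x,y)=\frac{P^x(X_t=y)}{\alpha_y},\qquad g(x,y)=\int_0^\infty p_t(x,y)\,\dd t\in(0,\infty].
$$
The equilibrium measure and the capacity of a finite set $B$ are
$$
e_B(y)=\mathbf 1_B(y)\sum_{z\notin B}\beta_{yz}P^z(T_B=\infty),\qquad \capa(B)=\sum_y e_B(y).
$$
Both vanish if $G$ is recurrent. If $G$ is transient, the last exit decomposition gives
\begin{equation}\label{eq:lastexit}
\sum_{y\in B}e_B(y)\,g(y,x)=1\qquad(x\in B).
\end{equation}
We write $V^o[r]$ for the ball of radius $r$ around $o$. The subgraph \emph{disclosed} by a set of vertices consists of these vertices and all edges incident to them, with endpoints outside the set forgotten. Isomorphisms preserve roots and weights.

Throughout, $G_n^{o_n}$ are random finite rooted graphs and $G^o$ is a random rooted graph. Objects belonging to $G_n$ carry an index $n$. We put $N_n=\alpha_n(V_n)$ and $\pi_n=\alpha_n/N_n$. The following assumptions are always in force.
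\begin{enumerate}
\item[(A1)] For every $r$, the graphs $G_n^{o_n}$ and $G^o$ can be coupled so that the subgraphs disclosed by $V_n^{o_n}[r]$ and $V^o[r]$ are isomorphic with high probability.
\item[(A2)] $N_n\to\infty$ in probability, and almost surely the walk on $G$ does not explode.
\end{enumerate}
They imply that $G$ is infinite. For simple random walk, with unit edge weights and $\alpha$ the degree, (A1) is Benjamini--Schramm convergence and (A2) only says that $\#V_n\to\infty$.

We realise all graphs on one probability space. After relabelling, there are $r_n\to\infty$ such that, with high probability, $o_n=o$ and the subgraphs disclosed by the two $r_n$-balls are equal. A vertex of $G$ is then also a vertex of $G_n$ with high probability.

\subsection{The visiting counting measure}

Fix $R\in\N_0$ and observation times $\tau_n>0$. Put $B_n=V_n^{o_n}[R]$ and $B=V^o[R]$. Given the graphs, let $X$ be the walk on $G_n$ started in $\pi_n$. Define
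$$
T_1=T_{B_n},\qquad T_{k+1}=\inf\{t>T_k+\tau_n:X_t\in B_n\},\qquad Y_k=(X_{T_k+t})_{0\le t<\tau_n}.
$$
The \emph{visiting measure} of \cite{Der24}, on the time scale $N_n$, is
$$
\Xi_n=\sum_{k\ge1}\delta_{(T_k/N_n,\,Y_k)}.
$$
Given $G^o$, let $\Gamma$ be a Poisson point process with intensity $\Leb|_{[0,\infty)}\otimes P^{e_B}$. It records the trajectories of the interlacement on $G$ from their first entrance into $B$. For a point process $\Theta$ of pairs (time, path), we write $\Theta|_\sigma$ for its restriction to times in $[0,\sigma]$. The next definition names the conclusion of \cite[Theorem~1.1]{Der24}.

\begin{definition}\label{def:asym}
Point processes $\Theta_n$ with paths in $G_n$ are \emph{asymptotically an interlacement} if, for all $R'\in\N$ and $\sigma>0$, the pairs $(G_n^{o_n},\Theta_n)$ and $(G^o,\Gamma)$ admit a coupling with the following property. With high probability there is an isomorphism between disclosed subgraphs of $G_n^{o_n}$ and $G^o$, containing the $R'$-balls, which carries $\Theta_n|_\sigma$ to $\Gamma|_\sigma$ with all paths killed at time $\tau_n$. In particular, the times agree exactly.
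\end{definition}

\subsection{The main results}

Since Definition~\ref{def:asym} identifies paths of duration $\tau_n$ in two different graphs, $\tau_n$ cannot be arbitrarily large. Roughly, we call $(\tau_n)$ \emph{admissible} if walks of this duration started near the root can be identified; see Section~\ref{sec:adm}. This puts no restriction on the graphs, because every sequence that tends to infinity slowly enough is admissible.

The following quantity measures the time spent at the starting point after time $s$, in excess of the equilibrium contribution:
$$
\Delta_n(x,s)=\int_0^\infty e^{-t/N_n}\Bigl(p^n_{s+t}(x,x)-\frac1{N_n}\Bigr)\dd t\ \ge0 .
$$

\begin{theorem}[Criterion for the coupling]\label{thm:crit}
Let $(\tau_n)$ be admissible and $R\in\N_0$. The following are equivalent.
\begin{enumerate}
\item $\Xi_n$ is asymptotically an interlacement.
\item For every $\eps>0$,
$$
\lim_{s\to\infty}\limsup_{n\to\infty}\ \P\Bigl(G\text{ is transient},\ \max_{x\in B_n}\Delta_n(x,s)>\eps\Bigr)=0 .
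$$
\item For some, equivalently for every, $\sigma>0$,
$$
\lim_{n\to\infty}\E\Bigl[\frac1{\#B_n}\sum_{x\in B_n}P_n^{\pi_n}(T_x>\sigma N_n)\Bigr]
=\E\Bigl[\frac1{\#B}\sum_{x\in B}e^{-\sigma/g(x,x)}\Bigr].
$$
\end{enumerate}
\end{theorem}

Neither (b) nor (c) involves $\tau_n$. Let $t_n^{\rm rel}$ be the inverse spectral gap of the walk on $G_n$.

\begin{corollary}\label{cor:rel}
If $(\tau_n)$ is admissible and $(t_n^{\rm rel}/\tau_n)$ is tight, then $\Xi_n$ is asymptotically an interlacement for every $R$. In particular, this holds for all locally convergent expanders with arbitrary roots.
\end{corollary}

\begin{remark}[Relation to Dereich's theorem]
Corollary~\ref{cor:rel} contains \cite[Theorem~1.1]{Der24}. The hypotheses made there imply (A1), (A2) and admissibility, by Proposition~\ref{prop:adm}. They include that the worst-case total variation distance $d_{G_n}(\tau_n)$ to equilibrium tends to zero, and $\exp(-\tau_n/t_n^{\rm rel})\le2d_{G_n}(\tau_n)$. Finally, \cite{Der24} uses a time scale $a_n$ with $N_n/a_n\to\mathfrak a$ in probability. This multiplies the intensity by $a_n/N_n$, and replacing that factor by $1/\mathfrak a$ costs $o(1)$ in total variation on bounded time intervals.
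\end{remark}

We turn to the unconditional result. Let $\cC$ be the class of functions
$$
\Phi(\theta)=\int_{[0,\infty]}\frac{\lambda\theta}{\lambda+\theta}\,\rho(\dd\lambda)\qquad(\theta>0),
$$
where $\rho$ is a probability measure and the integrand equals $\theta$ at $\lambda=\infty$. This class is compact under pointwise convergence. A \emph{$\Phi$-clock} is a subordinator $(\zeta(v))_{v\ge0}$ with Laplace exponent $\Phi$, started from an independent exponential variable whose rate is drawn from $\rho$. Thus
$$
E\,e^{-\theta\zeta(v)}=\frac{\Phi(\theta)}{\theta}\,e^{-v\Phi(\theta)} .
$$
The choice $\Phi(\theta)=\theta$ gives $\zeta(v)=v$, and $\Phi=0$ gives $\zeta\equiv\infty$. We associate with $G_n^{o_n}$ the function $\Phi_n$ given by
\begin{equation}\label{eq:Phi}
\frac1{\Phi_n(\theta)}=\int_0^\infty e^{-\theta t/N_n}\,p^n_{\tau_n+t}(o_n,o_n)\,\dd t .
\end{equation}
We check in Section~\ref{sec:est} that $\Phi_n\in\cC$.

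Given the graphs, let $\Gamma_n=\sum_k\delta_{(v_k,Z_k)}$, with $v_1<v_2<\dots$, be a Poisson point process with intensity $\Leb|_{[0,\infty)}\otimes P_n^{e_B}$ and paths killed at time $\tau_n$. Its paths run in $G_n$ and start from the equilibrium measure of the limit graph. We put $\Gamma_n=0$ if $B_n\neq B$. When $\Gamma_n=0$, the times $\zeta_n(v_k)$ below are read as $\infty$.

\begin{theorem}[Uniform roots]\label{thm:clock}
Let $o_n$ be uniform on $V_n$, let $(\tau_n)$ be admissible and $R\in\N_0$. Given the graphs, let $\zeta_n$ be a $\Phi_n$-clock independent of $\Gamma_n$. Then $\Gamma_n$ is asymptotically an interlacement. Moreover, for all $\sigma,\eps>0$ one can couple $X$ with $(\Gamma_n,\zeta_n)$, conditionally on the graphs, so that with high probability
$$
Y_k=Z_k\quad\text{and}\quad\Bigl|\frac{T_k}{N_n}-\zeta_n(v_k)\Bigr|\le\eps
\qquad\text{for all $k$ with }\ \frac{T_k}{N_n}\wedge\zeta_n(v_k)\le\sigma .
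$$
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The clock does not depend on $R$. The trace at time $\sigma N_n$ thus looks locally like the interlacement at the random level $\Leb\{v:\zeta_n(v)\le\sigma\}$. Unlike in Theorem~\ref{thm:crit}, the times are matched only up to $\eps$.
\item No smaller closed class than $\cC$ describes the limits of $\Phi_n$, even when $G$ is the $3$-regular tree. See Proposition~\ref{prop:all}.
\item The theorem fails for arbitrary roots. Join two $3$-regular expanders of equal size and large girth by one edge, put the root on this edge and take $R=1$. A visit that ends on one side is followed by a visit that starts on the same side, so the $Y_k$ stay dependent. The limits for arbitrary roots are identified in Remark~\ref{rem:general}.
\end{enumerate}
\end{remark}

Let $\cR_n(A,A')$ be the effective resistance between two vertex sets of $G_n$, which is zero if they intersect. We call $(G_n)$ \emph{robustly connected} if for every $\eps>0$ there is $\delta>0$ such that, with high probability, the deletion of any set of at most $\delta\#V_n$ vertices leaves a component with at least $(1-\eps)\#V_n$ vertices. This is a vertex version of the large-set expansion of \cite{ABS23}.

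\begin{theorem}[Geometric criteria]\label{thm:geom}
Given $G_n$, let $o_n$ and $o_n'$ be independent and uniform on $V_n$. Consider the following statements.
\begin{enumerate}
\item $\Xi_n$ is asymptotically an interlacement for all $R$ and all admissible $(\tau_n)$.
\item For some $\sigma>0$, the expected proportion of vertices that are not visited by time $\sigma N_n$ tends to $\E[e^{-\sigma/g(o,o)}]$.
\item For every $\eps>0$,
$$
\lim_{r\to\infty}\limsup_{n\to\infty}\ \P\bigl(\cR_n(V_n^{o_n}[r],V_n^{o_n'}[r])>\eps\bigr)=0 .
$$
\item $(G_n)$ is robustly connected.
\end{enumerate}
Then (a)$\Leftrightarrow$(b) and (d)$\Rightarrow$(c). If the weights of the roots $o_n$ are uniformly integrable, then (c)$\Rightarrow$(a). If $G$ is almost surely transient, then (a)$\Rightarrow$(c).
\end{theorem}

\begin{example}[Random graphs with fixed degree sequence]\label{ex:cm}
Consider the configuration multigraph on $n$ vertices, and let $D_n$ be the degree of a uniform vertex. Suppose that
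\begin{equation}\label{eq:cm}
D_n\to D\text{ in distribution},\qquad \E[D_n]\to\E[D]<\infty,\qquad \E[D(D-2)]\in(0,\infty].
\end{equation}
Let $G_n$ be the largest component, with a uniform root and simple random walk. In the appendix we verify robust connectivity and uniform integrability. Hence $\Xi_n$ is asymptotically an interlacement on the associated Galton--Watson tree conditioned to be infinite. In comparison, \cite[Example~1.3]{Der24} needs all degrees to lie between $3$ and $n^{0.02}$, and the size-biased degree distribution to converge at rate $o(1/\log n)$.

For the giant component of Erd\H os--R\'enyi graphs and of irreducible inhomogeneous random graphs, robust connectivity follows from the stability theorem \cite[Theorem~3.9]{BJR07}.
\end{example}

\begin{example}[Tori]
Let all weights be one. The return probability $q_m(t)$ on the cycle $\Z_m$ satisfies $q_m(t)\sim(4\pi t)^{-1/2}$ for $1\ll t\ll m^2$, and $0\le q_m(t)-1/m\le Ct^{-1/2}e^{-ct/m^2}$.

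Take $G_n=\Z_n^2\times\Z_h$ with $h=\tau_n=\lfloor\log n\rfloor$. These are the thin tori of \cite{DDMP19}. They converge to $\Z^3$ and mix in time $O(n^2)=o(N_n)$. We have $p_t^n(o,o)=q_n(t)^2q_h(t)$. Its excess over $1/N_n$ is asymptotic to $1/(4\pi th)$ on $[h^3,n^2/h]$, and the integral of the excess over the rest of $[h,\infty)$ tends to zero. Hence
$$
\frac1{\Phi_n(\theta)}\to\frac1\theta+\frac1{2\pi}.
$$
The limiting clock is a compound Poisson process, and the visits arrive in clusters of geometric size.

For $G_n=\Z_{n^2}\times\Z_n^2$ and $\tau_n=n$ the limit is again $\Z^3$. Now only the eigenvalues of the long cycle contribute, and $1/\Phi_n(\theta)\to\sum_{j\in\Z}(\theta+4\pi^2j^2)^{-1}$. The clock is the inverse local time of Brownian motion on a circle, in line with \cite{Szn09}.
\end{example}

\begin{example}[Slowly growing relaxation times]
Attach to each vertex of a $3$-regular expander on $n$ vertices its own copy of $\Z_k^3$, by a single edge. Let all weights be one. If $k=k_n\to\infty$, the uniformly rooted graphs converge to $\Z^3$. The resistance in Theorem~\ref{thm:geom}(c) is at least $2$ with high probability, so (a) fails. The relaxation time is bounded in terms of $k$ alone, so it can diverge as slowly as we like. Thus boundedness is the optimal sufficient condition in terms of the relaxation time alone.
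\end{example}

\subsection{Admissible observation times}\label{sec:adm}

\begin{definition}
A deterministic sequence $\tau_n\to\infty$ with $\tau_n/N_n\to0$ in probability is \emph{admissible} if the following holds for all $r,k\in\N$. Start $k$ independent walks of duration $\tau_n$ from each vertex of $V_n^{o_n}[r]$ in $G_n$, and from each vertex of $V^o[r]$ in $G$. Then the two graphs with their walks can be coupled so that, with high probability, an isomorphism between the subgraphs disclosed by the walks maps one family of walks to the other.
\end{definition}

The coupling in this definition may differ from the one fixed in the setup.

\begin{proposition}\label{prop:adm}
Every sequence that tends to infinity sufficiently slowly is admissible. The hypotheses of \cite[Theorem~1.1]{Der24} imply (A1), (A2) and the admissibility of the sequence $(\tau_n)$ used there.
\end{proposition}

\begin{proof}
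Fix $r,k,s$. By non-explosion, the probability that one of the walks started in $V^o[r]$ leaves $V^o[r_n]$ by time $s$ tends to zero. A diagonal argument gives the first claim.

Under the hypotheses of \cite[Theorem~1.1]{Der24}, we have $\tau_n\to\infty$ and $\tau_n/N_n\to0$. Moreover, any fixed number $m$ of independent walks of duration $2\tau_n$ from the two roots can be identified with high probability, together with the finite subgraphs they disclose. This is \cite[Proposition~1.12]{Der24}, as used in the proof of that theorem. It rules out explosion in $G$. Now sort the walks by their position at time $1$. If $m$ is large, then with probability close to one every vertex of $V^o[r]$ receives at least $k$ walks. Their continuations are the walks required for admissibility, and (A1) follows as well.
\end{proof}

We will twice use the following observation on $[0,1]$-valued random variables:
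\begin{equation}\label{eq:onesided}
(U-U_n)_+\to0\text{ in probability and }\E U_n\to\E U\quad\Longrightarrow\quad\E|U_n-U|\to0 .
\end{equation}
It holds because $|U_n-U|=U_n-U+2(U-U_n)_+$.

\begin{proposition}\label{prop:transfer}
Let $(\tau_n)$ be admissible. Then $\Gamma_n$ is asymptotically an interlacement, and for every $x\in V$,
\begin{equation}\label{eq:T}
\int_0^{\tau_n}p_t^n(x,x)\,\dd t\to g(x,x)\in(0,\infty]\quad\text{in probability}.
\end{equation}
\end{proposition}

\begin{proof}
Fix $R'$ and $\sigma$. For $r>R\vee R'$ put
$$
e^r(y)=\mathbf 1_B(y)\sum_{z\notin B}\beta_{yz}P^z(X\text{ leaves }V^o[r]\text{ before }T_B).
$$
This measure is determined by the subgraph disclosed by $V^o[r]$, and it decreases to $e_B$ as $r\to\infty$. Replace $e_B$ by $e^r$ in the definition of $\Gamma$, and by its analogue for $G_n$ in that of $\Gamma_n$. This changes the laws of $(G^o,\Gamma|_\sigma)$ and $(G_n^{o_n},\Gamma_n|_\sigma)$ by at most $\E[1\wedge\sigma\|e^r-e_B\|_1]+o(1)$ in total variation. Each modified process is obtained by sampling Poisson times and starting points from the disclosed $r$-ball, and attaching independent walks. By admissibility the two can be coupled as in Definition~\ref{def:asym}, up to an error $o(1)$ and the probability that there are more than $k$ points. Letting $n$, $k$ and $r$ tend to infinity, in this order, proves the first claim.

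Let $q_n(x)$ be the $P_n^x$-probability of leaving $x$ and returning before time $\tau_n$. Let $q(x)$ be the return probability in $G$. By (A1) and (A2), $(q(x)-q_n(x))_+\to0$ in probability. If $x$ is uniform in the $r$-ball, admissibility gives $\E q_n(x)\to\E q(x)$. By \eqref{eq:onesided}, $q_n(x)\to q(x)$ in probability for all $x$. With $\beta_x=\sum_y\beta_{xy}$, the strong Markov property gives
$$
\int_0^{\tau_n}p_t^n(x,x)\,\dd t\le\frac1{\beta_x(1-q_n(x))}\to\frac1{\beta_x(1-q(x))}=g(x,x).
$$
The matching lower bound follows by restricting the integral to bounded intervals.
\end{proof}

\section{Markov process estimates}\label{sec:est}

In this section the graph is finite and deterministic, with total weight $N$ and invariant distribution $\pi$, and $B$ is a non-empty set of vertices. Let $0=\lambda_0<\lambda_1\le\dots$ be the eigenvalues of $-L$, with eigenfunctions $\phi_i$ orthonormal in $\ell^2(\alpha)$. Put $Q_tf(x)=E^x[f(X_t)]$ and $\hat f_i=\langle f,\phi_i\rangle_\alpha$, and define
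\begin{align*}
\cE(f)&=\frac12\sum_{x,y}\beta_{xy}(f(x)-f(y))^2=\sum_i\lambda_i\hat f_i^2,\\
\|f\|_*^2&=\cE(f)+\pi(f^2)=\sum_i\Bigl(\lambda_i+\frac1N\Bigr)\hat f_i^2 .
\end{align*}
For $\theta>0$ and $s\ge0$ let
\begin{equation}\label{eq:u}
u^{\theta,s}(x,y)=\int_0^\infty e^{-\theta t/N}p_{s+t}(x,y)\,\dd t
=\frac1\theta+\sum_{i\ge1}\frac{e^{-s\lambda_i}\phi_i(x)\phi_i(y)}{\lambda_i+\theta/N},
\end{equation}
and $u^\theta=u^{\theta,0}$. These kernels are positive semidefinite. Note that $\Delta(x,s)=u^{1,s}(x,x)-1$, which decreases in $s$.

By \eqref{eq:u}, $\psi(\theta)=u^{\theta,s}(x,x)$ is a Stieltjes function, that is, of the form $a/\theta+b+\int_{(0,\infty)}(\lambda+\theta)^{-1}m(\dd\lambda)$ with $a,b,m\ge0$. For a non-zero Stieltjes function $\psi$, the function $1/(\theta\psi(\theta))$ is again Stieltjes \cite[Chapter~7]{SSV12}. Here it tends to $1$ as $\theta\downarrow0$. It therefore equals $\int\frac\lambda{\lambda+\theta}\rho(\dd\lambda)$ for a probability measure $\rho$ on $(0,\infty]$. This shows that $\Phi_n\in\cC$.

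Let $K(z)$ be the law of $(T_B/N,X_{T_B})$ under $P^z$, and put
$$
\hat K^\theta(z,y)=E^z\bigl[e^{-\theta T_B/N};\,X_{T_B}=y\bigr].
$$
We use the same notation with $\pi$ in place of $z$. The strong Markov property gives, for $x\in B$,
\begin{equation}\label{eq:passage}
\sum_{y\in B}\hat K^\theta(z,y)\,u^\theta(y,x)=u^\theta(z,x),\qquad
\sum_{y\in B}\hat K^\theta(\pi,y)\,u^\theta(y,x)=\frac1\theta .
\end{equation}
For $B=\{x\}$ this reads
\begin{equation}\label{eq:point}
u^\theta(z,x)=E^z[e^{-\theta T_x/N}]\,u^\theta(x,x),\qquad E^\pi[e^{-\theta T_x/N}]=\frac1{\theta\,u^\theta(x,x)} .
\end{equation}

The first estimate below will take the place of a mixing assumption.

\begin{lemma}\label{le:energy}
For every function $f$, every vertex $x$ and $0\le s\le\tau$,
\begin{enumerate}
\item $|Q_\tau f(x)-Q_sf(x)|^2\le\cE(f)\int_s^\tau p_t(x,x)\,\dd t$,
\item $|Q_sf(x)-\pi(f)|^2\le\Delta(x,s)\,\|f\|_*^2$,
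\item $(Q_s|f|(x))^2\le u^1(x,x)\,\|f\|_*^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We apply the Cauchy--Schwarz inequality to $Q_sf(x)=\sum_ie^{-s\lambda_i}\hat f_i\phi_i(x)$. The left side of (a) is at most
$$
\cE(f)\sum_{i\ge1}\frac{(e^{-s\lambda_i}-e^{-\tau\lambda_i})^2}{\lambda_i}\phi_i(x)^2
\le\cE(f)\sum_{i\ge1}\phi_i(x)^2\int_s^\tau e^{-t\lambda_i}\,\dd t .
$$
Parts (b) and (c) follow in the same way with the weights $\lambda_i+1/N$. For (c) we also use $\cE(|f|)\le\cE(f)$.
\end{proof}

The next lemma will turn weak convergence into convergence in total variation.

\begin{lemma}\label{le:smooth}
On $(0,\infty)\times B$ the measure $K(z)$ has a density $k_{t,y}(z)$ that is smooth in $t$. For $t\ge\eta>0$,
$$
\|\partial_tk_{t,y}\|_*^2\le C_\eta:=\sup_{\gamma\ge0}\gamma^4(1+\gamma)e^{-2\eta\gamma}.
$$
\end{lemma}

\begin{proof}
For $z\in B$ the density is zero. Let $-A$ be the generator of the walk killed in $B$, which is self-adjoint on $\ell^2(B^c,\alpha)$. Put $h(z)=P^z(X_{T_B}=y)$ for $z\in B^c$. Then $P^z(T_B>tN,X_{T_B}=y)=e^{-tNA}h(z)$, so that $\partial_tk_{t,y}=-(NA)^2e^{-tNA}h$. A function $f$ that vanishes on $B$ has $\|f\|_*^2=N^{-1}\langle f,(1+NA)f\rangle_\alpha$. The claim follows from the spectral theorem and $\langle h,h\rangle_\alpha\le N$.
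\end{proof}

Finally, we measure the variation of the slow eigenfunctions by the pseudometric
$$
\sD_s(x,y)=\Bigl(\sum_{i\ge1}\frac{e^{-s\lambda_i}}{\lambda_i}\bigl(\phi_i(x)-\phi_i(y)\bigr)^2\Bigr)^{1/2}.
$$

\begin{lemma}\label{le:trace}
For all $s\ge0$, $\theta>0$ and vertices $x,y,z$,
\begin{enumerate}
\item $|u^{\theta,s}(x,z)-u^{\theta,s}(y,z)|\le\sD_s(x,y)\,\bigl(u^{\theta,s}(z,z)-1/\theta\bigr)^{1/2}$,
\item $|\Delta(x,s)^{1/2}-\Delta(y,s)^{1/2}|\le\sD_s(x,y)$,
\item $\sum_{x,y}\beta_{xy}\sD_s(x,y)^2\le2\sum_xP^x(X_s=x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) follow from \eqref{eq:u} by the Cauchy--Schwarz inequality and the triangle inequality in $\ell^2$. Since $\cE(\phi_i)=\lambda_i$, the left side of (c) equals $2\sum_{i\ge1}e^{-s\lambda_i}$. The right side is twice the trace of $Q_s$.
\end{proof}

\section{Proof of the main results}

We first reduce to deterministic graphs. Call a deterministic sequence $(G_n^{o},\tau_n)$ with non-explosive limit $G^o$ \emph{regular} if
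\begin{itemize}
\item for each $r$, the subgraphs disclosed by the $r$-balls of $G_n$ and $G$ are eventually equal,
\item $\tau_n\to\infty$ and $\tau_n/N_n\to0$,
\item the convergence \eqref{eq:T} holds for all $x\in V$.
\end{itemize}
By Proposition~\ref{prop:transfer}, every subsequence of our random sequence has a further subsequence that is almost surely regular. Countably many further convergences in probability can be made almost sure at the same time. To show that a conditional coupling error tends to zero in probability, we may therefore work with a regular sequence, and we may pass to subsequences of it.

Along a regular sequence, $p_t^n(x,y)\to p_t(x,y)$ boundedly. Fatou's lemma gives
\begin{equation}\label{eq:fatou}
\liminf_{n\to\infty} u_n^\theta(x,x)\ge g(x,x).
\end{equation}
Suppose that $G$ is transient. Then \eqref{eq:T} and $2p^n_t(x,y)\le p^n_t(x,x)+p^n_t(y,y)$ show that
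\begin{equation}\label{eq:tail}
\lim_{s\to\infty}\limsup_{n\to\infty}\int_s^{\tau_n}p_t^n(x,y)\,\dd t=0 .
\end{equation}
Splitting the integral that defines $u_n^\theta$ at $\tau_n$, we obtain
\begin{equation}\label{eq:split}
u_n^\theta(x,y)=g(x,y)+o(1)+(1+o(1))\,u_n^{\theta,\tau_n}(x,y).
\end{equation}

\begin{lemma}\label{le:types}
Every regular sequence has a subsequence of one of the following types.
\begin{enumerate}
\item[(I)] $u_n^1(x,x)\to\infty$ for all $x\in V$. In this case $P_n^{\pi_n}(T_B\le\sigma N_n)\to0$ for all $\sigma$.
\item[(II)] $G$ is transient, and $u_n^{\theta,\tau_n}(x,y)$ has a finite limit $\Psi^\theta(x,y)$ for all $\theta>0$ and $x,y\in V$. In this case $u_n^\theta\to g+\Psi^\theta$ pointwise, and the matrix $U^\theta=(g+\Psi^\theta)|_{B\times B}$ is invertible.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:point} and symmetry,
$$
u_n^1(y,y)\ge u_n^1(y,x)=E_n^y[e^{-T_x/N_n}]\,u_n^1(x,x).
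$$
The expectation stays bounded away from zero by local convergence. Along a subsequence, the diagonal entries of $u_n^1$ therefore either all diverge or are all bounded. In the first case, \eqref{eq:point} gives $P_n^{\pi_n}(T_x\le\sigma N_n)\le e^\sigma/u_n^1(x,x)\to0$.

In the second case $G$ is transient by \eqref{eq:fatou}. By \eqref{eq:u},
$$
u_n^{\theta,\tau_n}(x,y)\le(1\vee\theta^{-1})\bigl(u_n^1(x,x)\,u_n^1(y,y)\bigr)^{1/2}.
$$
The left side is monotone in $\theta$, so Helly's theorem provides the limits $\Psi^\theta$ along a subsequence. Now \eqref{eq:split} identifies the limit of $u_n^\theta$. The kernel $\Psi^\theta$ is positive semidefinite and $g|_{B\times B}$ is positive definite, so $U^\theta$ is invertible.
\end{proof}

The next proposition shows that, when $\Psi^\theta$ is constant, the walk forgets one visit before it starts the next. From now on we write $c=\capa(B)$.

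\begin{proposition}\label{prop:step}
Consider a sequence of type (II) such that $\Psi^\theta(w,z)=\psi(\theta)$ for all $w\in V$, $z\in B$ and $\theta>0$. Then, for $x,y\in B$,
\begin{equation}\label{eq:step}
\hat K_n^\theta(\pi_n,y)\to\frac{e_B(y)}{\theta(1+c\psi(\theta))},\qquad
E_n^x\Bigl|\hat K_n^\theta(X_{\tau_n},y)-\frac{\psi(\theta)\,e_B(y)}{1+c\psi(\theta)}\Bigr|\to0 .
\end{equation}
If $\psi(\theta)=1/\theta$ and $\nu=\mathrm{Exp}(c)\otimes(e_B/c)$, then moreover
\begin{equation}\label{eq:tv}
\dTV(K_n(\pi_n),\nu)\to0,\qquad E_n^x\bigl[\dTV(K_n(X_{\tau_n}),\nu)\bigr]\to0 .
\end{equation}
\end{proposition}

\begin{proof}
1) Fix $\theta>0$ and $z\in B$. Put $h_n=u_n^\theta(\cdot,z)$ and $M=\sup_nh_n(z)<\infty$. Then $0\le h_n\le M$ by \eqref{eq:point}, and $\cE_n(h_n)\le M$ by \eqref{eq:u}. The functions $f_n=|h_n-\psi(\theta)|$ are thus uniformly bounded and have energy at most $M$. They converge pointwise to $g(\cdot,z)$. By Lemma~\ref{le:energy}(a),
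$$
E_n^x[f_n(X_{\tau_n})]\le E_n^x[f_n(X_s)]+\Bigl(M\int_s^{\tau_n}p_t^n(x,x)\,\dd t\Bigr)^{1/2}.
$$
The first term on the right converges to $E^x[g(X_s,z)]=\int_s^\infty p_t(x,z)\,\dd t$. Letting $s\to\infty$ and using \eqref{eq:tail}, we get
$$
E_n^x\bigl|u_n^\theta(X_{\tau_n},z)-\psi(\theta)\bigr|\to0 .
$$
We now solve the linear systems \eqref{eq:passage}, whose matrices converge to $U^\theta$. Let $\mathbf 1$ be the row vector of ones. By \eqref{eq:lastexit}, $e_BU^\theta=(1+c\psi(\theta))\mathbf 1$. Hence $\mathbf 1(U^\theta)^{-1}=e_B/(1+c\psi(\theta))$, and \eqref{eq:step} follows.

2) Let $\psi(\theta)=1/\theta$. Both limits in \eqref{eq:step} equal $e_B(y)/(\theta+c)$, the Laplace transform of $\nu$. So $K_n(X_{\tau_n})\to\nu$ weakly, in $P_n^x$-probability. Let
$$
b_n(t)=k^n_{t,y}(X_{\tau_n})-e^{-ct}e_B(y)
$$
be the difference of the densities. Partition $[\eta,1/\eta]$ into finitely many intervals $I$ of length at most $\delta$. Then
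$$
\int_\eta^{1/\eta}|b_n(t)|\,\dd t\le\sum_I\Bigl|\int_Ib_n(t)\,\dd t\Bigr|+\delta\int_\eta^{1/\eta}|b_n'(t)|\,\dd t .
$$
The sum tends to zero in mean, by weak convergence. By Lemmas~\ref{le:energy}(c) and~\ref{le:smooth},
$$
E_n^x|b_n'(t)|\le\bigl(C_\eta\,u_n^1(x,x)\bigr)^{1/2}+c^2\qquad(t\ge\eta),
$$
which is bounded in $n$. Since $\delta$ is arbitrary, $E_n^x\int_\eta^{1/\eta}|b_n|\to0$. The total variation distance is at most the sum of these integrals over $y\in B$, plus the $\nu$-mass of the times outside $[\eta,1/\eta]$. Letting $\eta\downarrow0$ gives the second half of \eqref{eq:tv}. The first half is proved in the same way, using $\pi_n(|f|)\le\|f\|_*$.
\end{proof}

\begin{remark}\label{rem:general}
For arbitrary roots, $\Psi^\theta$ need not be constant, but it still determines the limit. Consider any sequence of type (II) and fix $s$. The proof of \eqref{eq:split} shows that $E_n^w[u_n^\theta(X_{\tau_n-s},z)]=u_n^{\theta,\tau_n-s}(w,z)$ converges to $\Psi^\theta(w,z)$, and it is bounded uniformly in $w$ and $n$. So \eqref{eq:passage} gives, for every bounded functional $F$ of $(X_t)_{t\le s}$,
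$$
E_n^x\bigl[F\,\hat K_n^\theta(X_{\tau_n},y)\bigr]\to\sum_{z\in B}E^x\bigl[F\,\Psi^\theta(X_s,z)\bigr]\,(U^\theta)^{-1}(z,y).
$$
Likewise $\hat K_n^\theta(\pi_n,\cdot)\to\theta^{-1}\mathbf 1(U^\theta)^{-1}$. These formulas specify the transition law and the initial law of the limiting Markov renewal process of visits.
\end{remark}

The necessity of our criterion rests on the fact that the walk can never find a vertex faster than the interlacement does.

\begin{lemma}\label{le:jensen}
Along a regular sequence, for all $x\in V$ and $\sigma>0$,
$$
\liminf_{n\to\infty}P_n^{\pi_n}(T_x>\sigma N_n)\ge e^{-\sigma/g(x,x)} .
$$
If $G$ is transient and the probabilities converge to the right side for one $\sigma>0$, then $\Delta_n(x,\tau_n)\to0$.
\end{lemma}

\begin{proof}
As in \cite{AB92}, the spectral theorem for the walk killed at $x$ gives probability measures $m_n$ on $[0,\infty]$ with $P_n^{\pi_n}(T_x>tN_n)=\int e^{-t\gamma}m_n(\dd\gamma)$ for $t>0$. By \eqref{eq:point},
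\begin{equation}\label{eq:mn}
\int\frac{\theta\gamma}{\theta+\gamma}\,m_n(\dd\gamma)=\frac1{u_n^\theta(x,x)} .
\end{equation}
Let $m$ be a weak limit point of $(m_n)$. Using \eqref{eq:fatou} and then letting $\theta\to\infty$, we find $\int\gamma\,m(\dd\gamma)\le1/g(x,x)$. Jensen's inequality gives $\int e^{-\sigma\gamma}m(\dd\gamma)\ge e^{-\sigma/g(x,x)}$, with equality only for $m=\delta_{1/g(x,x)}$. This proves the lower bound. In the case of equality, \eqref{eq:mn} yields $u_n^1(x,x)\to1+g(x,x)$, and \eqref{eq:split} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
For $s\le\tau_n$ we have
$$
\Delta_n(x,\tau_n)\le\Delta_n(x,s)\le\Delta_n(x,\tau_n)+\int_s^{\tau_n}p_t^n(x,x)\,\dd t .
$$
In view of \eqref{eq:T}, condition (b) is therefore equivalent to
\begin{equation}\label{eq:b}
\mathbf 1_{\{G\text{ is transient}\}}\max_{x\in B_n}\Delta_n(x,\tau_n)\to0\quad\text{in probability}.
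\end{equation}

1) \emph{(b) implies (a).} By Proposition~\ref{prop:transfer}, it suffices to show that the total variation distance between $\Xi_n|_\sigma$ and $\Gamma_n|_\sigma$, given the graphs, tends to zero in probability. We may consider a regular sequence of type (I) or (II) along which the expression in \eqref{eq:b} tends to zero. If $G$ is recurrent, the type is (I) and both processes are empty with high probability.

If $G$ is transient, the type is (II) by \eqref{eq:split}. For $w\in V$ and $z\in B$, formula \eqref{eq:u} gives
$$
\bigl|u_n^{\theta,\tau_n}(w,z)-1/\theta\bigr|\le(1\vee\theta^{-1})\bigl(\Delta_n(w,\tau_n)\,\Delta_n(z,\tau_n)\bigr)^{1/2}\to0,
$$
since $\Delta_n(w,\tau_n)$ is bounded. So \eqref{eq:tv} applies. Given the walk up to time $T_k+\tau_n$, the pair
\begin{equation}\label{eq:pair}
\bigl((T_{k+1}-T_k-\tau_n)/N_n,\ Y_{k+1}(0)\bigr)
\end{equation}
has law $K_n(X_{T_k+\tau_n})$. Shifting $\mathrm{Exp}(c)$ by $\tau_n/N_n$ changes it by at most $c\tau_n/N_n$ in total variation. Given their starting points, $Y_k$ and $Z_k$ have the same law. By successive maximal couplings, the first $m$ points of $\Xi_n$ and $\Gamma_n$ agree outside an event of probability at most
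$$
\dTV(K_n(\pi_n),\nu)+m\max_{x\in B}E_n^x\bigl[\dTV(K_n(X_{\tau_n}),\nu)\bigr]+\frac{mc\tau_n}{N_n}\to0 .
$$
The probability that $\Gamma_n|_\sigma$ has $m$ or more points is at most $c\sigma/m$. Since $m$ is arbitrary, (a) follows.

2) \emph{(a) implies (c) for every $\sigma$.} By \eqref{eq:lastexit}, the number of paths of $\Gamma|_\sigma$ that visit $x\in B$ is Poisson with mean $\sigma/g(x,x)$. Killing the paths at time $\tau_n\to\infty$ does not change this number with high probability. The set of vertices of $B_n$ visited by time $\sigma N_n$ lies between the subsets of $B_n$ covered by $\Xi_n|_{\sigma-\tau_n/N_n}$ and by $\Xi_n|_\sigma$. Now (c) follows from $\tau_n/N_n\to0$ and the continuity of its right side in $\sigma$.

3) \emph{(c) for one $\sigma$ implies (b).} Let $x$ be uniform in $B$. Put $U=e^{-\sigma/g(x,x)}$ and $U_n=P_n^{\pi_n}(T_x>\sigma N_n)$, with $U_n=0$ if $B_n\ne B$. By Lemma~\ref{le:jensen}, $(U-U_n)_+\to0$ in probability. By (c) and \eqref{eq:onesided}, $U_n\to U$ in probability. Since $B$ is finite, this convergence holds simultaneously for all $x\in B$. The second part of Lemma~\ref{le:jensen} gives \eqref{eq:b}.
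\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rel}]
By \eqref{eq:u} and the monotonicity of $p_t^n(x,x)$ in $t$,
$$
\Delta_n(x,\tau_n)\le t_n^{\rm rel}\,p^n_{\tau_n}(x,x)\le\frac{2t_n^{\rm rel}}{\tau_n}\int_{\tau_n/2}^{\tau_n}p_t^n(x,x)\,\dd t .
$$
Thus \eqref{eq:tail} implies \eqref{eq:b}.
\end{proof}

The uniform choice of the root enters Theorem~\ref{thm:clock} only through the following lemma. We write $\sD^n$ for the pseudometric $\sD_{\tau_n}$ of $G_n$.

\begin{lemma}\label{le:flat}
If $o_n$ is uniform, then $\max_{x\in V_n^{o_n}[r]}\sD^n(o_n,x)\to0$ in probability, for every $r$.
\end{lemma}

\begin{proof}
As a local limit of uniformly rooted finite graphs, $G^o$ satisfies the mass transport principle \cite{AL07}. On the event $\{\alpha(V)<\infty\}$ let every vertex send mass $\alpha_y/\alpha(V)$ to every vertex $y$. The root then sends mass one and receives infinite mass, so this event is null. Hence the walk on $G$ is not positive recurrent, and $P^o(X_s=o)\to0$ almost surely as $s\to\infty$.

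Put $F_n(x)=\sum_y\beta_{xy}\sD^n(x,y)^2$, with the weights of $G_n$. Since $\sD_s$ decreases in $s$, Lemma~\ref{le:trace}(c) gives, for every $s$,
$$
\limsup_{n\to\infty}\E[F_n(o_n)]\le2\lim_{n\to\infty}\E\bigl[P_n^{o_n}(X_s=o_n)\bigr]=2\,\E\bigl[P^o(X_s=o)\bigr].
$$
Therefore $\E[F_n(o_n)]\to0$. If $x\in V_n^{o_n}[r]$ and $\#V_n^{o_n}[2r]\le M$, then $\#V_n^x[r]\le M$. Counting the possible roots for each such $x$, we get
$$
\P\Bigl(\max_{x\in V_n^{o_n}[r]}F_n(x)>\eps\Bigr)\le\P\bigl(\#V_n^{o_n}[2r]>M\bigr)+M\,\P\bigl(F_n(o_n)>\eps\bigr).
$$
So the maximum tends to zero in probability. The conductances in the $r$-ball agree with those of $G$ with high probability, and the triangle inequality along paths finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clock}]
The first assertion is part of Proposition~\ref{prop:transfer}. For the second, Lemma~\ref{le:flat} allows us to consider a regular sequence of type (I) or (II) with $\sD^n(o,x)\to0$ for all $x\in V$.

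In type (I), $T_1>\sigma N_n$ with high probability. If $G$ is recurrent, then $\Gamma_n=0$. If $G$ is transient, then \eqref{eq:split} gives $E\,e^{-\zeta_n(0)}=\Phi_n(1)\to0$. In both cases, with high probability no index $k$ has to be matched.

In type (II), Lemma~\ref{le:trace}(a) and symmetry show that $\Psi^\theta$ is constant on $V\times V$. Its value is $\psi(\theta)=\lim_n1/\Phi_n(\theta)$. Put $S_k=\zeta_n(v_k)$. The $v_k$ form a Poisson process of rate $c$. So $(S_k)$ is a delayed renewal process, independent of the i.i.d.\ paths $Z_k$, with
\begin{align*}
E\,e^{-\theta S_1}&=\frac{\Phi_n(\theta)}{\theta}\cdot\frac c{c+\Phi_n(\theta)}\to\frac c{\theta(1+c\psi(\theta))},\\
E\,e^{-\theta(S_{k+1}-S_k)}&=\frac c{c+\Phi_n(\theta)}\to\frac{c\psi(\theta)}{1+c\psi(\theta)} .
\end{align*}
Since $Z_k(0)$ has law $e_B/c$, these limits match those in \eqref{eq:step}.

Fix a metric on the one-point compactification of $[0,\infty)\times B$. The constants and the functions $(t,z)\mapsto e^{-\theta t}\mathbf 1_{\{z=y\}}$ span a dense space of continuous functions on it. Hence the Prokhorov distance between $K_n(\pi_n)$ and the law of $(S_1,Z_1(0))$ tends to zero. The distance between $K_n(X_{\tau_n})$ and the law of $(S_2-S_1,Z_2(0))$ tends to zero in $P_n^x$-probability, for every $x\in B$.

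We use Strassen's theorem successively. First couple $(T_1/N_n,Y_1(0))$ with $(S_1,Z_1(0))$. If $Y_k(0)=Z_k(0)$, take $Y_k=Z_k$. Then, given the past, couple \eqref{eq:pair} with $(S_{k+1}-S_k,Z_{k+1}(0))$. Once two starting points differ, continue independently. Fix $m$. With high probability the following holds for each of the first $m$ steps, until a step occurs at which both time increments exceed $\sigma$: the starting points agree, and the increments differ by at most $\eps/(2m)$. Since $m\tau_n/N_n\to0$, this proves the assertion for $k\le m$.

The formulas above give $\sum_kE\,e^{-S_k}=c$, so that $P(S_m\le\sigma+\eps)\le ce^{\sigma+\eps}/m$. If $S_m>\sigma+\eps$ and the assertion holds for $k=m$, then also $T_m>\sigma N_n$, and no later index has to be matched. Letting $m\to\infty$ completes the proof.
\end{proof}

\section{Geometric criteria and the range of clocks}

We use Dirichlet's principle: for disjoint sets $A$ and $A'$, $1/\cR_n(A,A')$ is the least energy of a function that equals $1$ on $A$ and $0$ on $A'$. By truncation it implies that, for all $f$ and all non-empty $A,A'$,
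\begin{equation}\label{eq:dirichlet}
\min_Af-\max_{A'}f\le\bigl(\cR_n(A,A')\,\cE_n(f)\bigr)^{1/2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:geom}]
Let $(\tau_n)$ be any admissible sequence. By Lemmas~\ref{le:trace}(b) and~\ref{le:flat}, condition \eqref{eq:b} for $R=0$ implies \eqref{eq:b} for every $R$. Statement (b) is condition (c) of Theorem~\ref{thm:crit} for $R=0$. Hence (a) and (b) are equivalent.

1) \emph{(c) implies (a) under uniform integrability.} Put $f=u_n^{1,\tau_n}(\cdot,o_n)-1$ and $\delta_n=f(o_n)=\Delta_n(o_n,\tau_n)$. It suffices to show that $\delta_n\to0$ in probability. By \eqref{eq:u} and Lemma~\ref{le:trace}(a),
$$
\pi_n(f)=0,\qquad\|f\|_*^2\le\delta_n,\qquad|f(x)-f(y)|\le\sD^n(x,y)\sqrt{\delta_n}.
$$
Fix $\eps\in(0,\frac12]$ and $r$. Call $x$ \emph{good} if $\sD^n(x,y)\le\eps$ for all $y\in V_n^x[r]$. Let $A_n$ be the set of good $x$ with $\cR_n(V_n^{o_n}[r],V_n^x[r])\le\eps^2$. By (c) and Lemma~\ref{le:flat}, $\E[\#A_n^c/\#V_n]\to0$ as first $n$ and then $r$ tend to infinity. For every $M$,
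$$
\pi_n(A_n^c)\le\frac{\#V_n}{N_n}\Bigl(M\,\frac{\#A_n^c}{\#V_n}+\frac1{\#V_n}\sum_{x\in V_n}\alpha_n(x)\mathbf 1_{\{\alpha_n(x)>M\}}\Bigr).
$$
The factor $\#V_n/N_n$ is tight, because $\P(N_n/\#V_n<\eta/2)\le2\,\P(\alpha_n(o_n)<\eta)$. By uniform integrability, the probability that $o_n$ is good and $\pi_n(A_n^c)\le\eps^2$ tends to one in the same iterated limit. On this event, \eqref{eq:dirichlet} gives $f\ge\delta_n-3\eps\sqrt{\delta_n}$ on $A_n$. With the Cauchy--Schwarz inequality on $A_n^c$ we get
$$
0=\pi_n(f)\ge\pi_n(A_n)\bigl(\delta_n-3\eps\sqrt{\delta_n}\bigr)-\eps\sqrt{\delta_n}.
$$
Hence $\sqrt{\delta_n}\le5\eps$.

2) \emph{(a) implies (c) if $G$ is transient.} Fix $\eps>0$. By Theorem~\ref{thm:crit}(b) and local convergence, we can choose $s$ and then $r$ so that, for large $n$ and with probability at least $1-\eps$, both $x=o_n$ and $x=o_n'$ satisfy
$$
\Delta_n(x,s)\le\eps,\qquad P_n^x(X_s\notin V_n^x[r])\le\tfrac14 .
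$$
Suppose that the two balls are disjoint, with resistance $\cR$. Let $f:V_n\to[0,1]$ be the minimiser in Dirichlet's principle. By Lemma~\ref{le:energy}(b),
$$
\tfrac12\le Q_sf(o_n)-Q_sf(o_n')\le2\sqrt{\eps(1/\cR+1)} .
$$
So $1/\cR\ge1/(16\eps)-1$. The resistance decreases in $r$, and (c) follows.

3) \emph{(d) implies (c).} We extract a large expander by the standard removal of a maximal non-expanding set, see for instance \cite{Kri19}. Write $m=\#V_n$. Fix $\eps<\frac14$, and take $\delta\le\eps$ from the definition of robust connectivity. Let $W_0$ be the set of vertices $x$ that have more than $M$ neighbours, or a neighbour $y$ with $\beta_{xy}<1/M$. By (A1) and Markov's inequality, we can choose $M$ so that $\#W_0\le\delta m/2$ with probability at least $1-\eps$ for large $n$. We work on this event and on the event in the definition of robust connectivity.

Consider the simple graph induced on $V_n\setminus W_0$, and let $\partial W$ denote the edge boundary of a set $W$ in it. Let $W$ be maximal among the possibly empty sets with
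$$
\#W\le\eps m\quad\text{and}\quad\#\partial W\le\tfrac\delta2\,\#W .
$$
Put $H=V_n\setminus(W_0\cup W)$, so that $\#H\ge(1-2\eps)m$. Suppose that a set $A\subset H$ with $0<\#A\le\#H/2$ sends at most $\frac\delta2\#A$ edges to $H\setminus A$. Then $W'=W\cup A$ satisfies $\#\partial W'\le\frac\delta2\#W'$. Delete $W_0$ and the outer endpoints of the edges in $\partial W'$, at most $\delta m$ vertices in all. A component with at least $(1-\eps)m$ vertices remains, and $W'$ is a union of components. Since $\#W'\le(\eps+\frac12)m<(1-\eps)m$, the large component avoids $W'$. Thus $\#W'\le\eps m$, contrary to the maximality of $W$.

So $H$ has edge expansion at least $\delta/2$ and degrees at most $M$. By Cheeger's inequality \cite{Moh89}, its combinatorial Laplacian has spectral gap at least $\gamma=\delta^2/(8M)$. Suppose that $o_n,o_n'\in H$ and $\#H\ge r$. As $H$ is connected, each of the two $r$-balls contains at least $r$ vertices of $H$. Let $f$ equal $1$ on one ball and $0$ on the other, and let $\bar f$ be its mean over $H$. Then
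$$
\cE_n(f)\ge\frac\gamma M\sum_{x\in H}(f(x)-\bar f)^2\ge\frac{\gamma r}{2M}.
$$
Hence the resistance is at most $2M/(\gamma r)$ with probability at least $1-5\eps-o(1)$. This gives (c).
\end{proof}

We close by showing that the class $\cC$ cannot be reduced. The measures $\rho$ below are weakly dense among the probability measures on $[0,\infty]$.

\begin{proposition}\label{prop:all}
Let $\Phi\in\cC$ belong to $\rho=p_0\delta_\infty+\sum_{j=1}^Jp_j\delta_{\kappa_j}$, where $p_j>0$ and $0<\kappa_j<\infty$. There are uniformly rooted graphs converging to the $3$-regular tree, and events of probability $p_0+o(1)$, on which $\Phi_n(\theta)\to\Phi(\theta)$ in probability for every $\theta>0$.
\end{proposition}

\begin{proof}
Take $3$-regular expanders $H_0,\dots,H_J$ with unit weights and $\#H_j\sim p_jn$, each converging locally to the tree. For $j\ge1$ join $H_0$ to $H_j$ by $k=\lfloor\sqrt n\rfloor$ disjoint edges of weight $p_j\kappa_j/k$. This does not change the local limit. We consider the event $\{o_n\in H_0\}$.

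Let $\Pi$ be the orthogonal projection onto the functions that are constant on each $H_j$. By expansion, $\|f-\Pi f\|_2^2\le C\cE_n(f)$. The joining edges have weight $O(1/k)$, so their contribution to the energy of $f-\Pi f$ is $O(\cE_n(f)/k)$. Consequently,
\begin{equation}\label{eq:proj}
\cE_n(\Pi f)\le(1+o(1))\,\cE_n(f)\quad\text{uniformly in }f .
\end{equation}
The min-max principle gives $\lambda_J=O(1/n)$ and $\lambda_{J+1}\ge1/C$. For $i\le J$ we thus have $e^{-\tau_n\lambda_i}\to1$ and $\|\phi_i-\Pi\phi_i\|_2\to0$. So $\sqrt{N_n}\,\phi_i(o_n)$ differs by $o(1)$, in probability, from the mean of $\sqrt{N_n}\,\phi_i$ over $H_0$, and this mean is bounded.

Let $\bar u_n$ be the mean of $u_n^\theta$ over $H_0\times H_0$. The terms $i>J$ in \eqref{eq:u} contribute $o(1)$ both to $\bar u_n$ and to $u_n^{\theta,\tau_n}(o_n,o_n)$. Hence $1/\Phi_n(\theta)-\bar u_n\to0$ in probability. Finally,
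$$
\bar u_n=\sup_f\Bigl\{\frac2{\#H_0}\sum_{x\in H_0}f(x)-\cE_n(f)-\theta\,\pi_n(f^2)\Bigr\}.
$$
By \eqref{eq:proj} we may restrict to $f=\Pi f$ in the limit, and we obtain
$$
\bar u_n\to\sup_{f_0,\dots,f_J}\Bigl\{2f_0-\sum_{j=1}^Jp_j\kappa_j(f_0-f_j)^2-\theta\sum_{j=0}^Jp_jf_j^2\Bigr\}=\frac1{\Phi(\theta)} .
$$
\end{proof}

\appendix
\section{Robust connectivity for the configuration model}

We justify Example~\ref{ex:cm}. Assume \eqref{eq:cm}, which implies $\P(D\ge3)>0$ and the uniform integrability of $(D_n)$. Let $\xi>0$ be the survival probability of the associated Galton--Watson tree. For a degree sequence $\mathbf d$ of length $n$ with $n_i$ entries equal to $i$, put
$$
d_{\rm conf}(\mathbf d,D)=\max\Bigl\{\frac1n,\ \sum_{i\ge1}i\,\Bigl|\frac{n_i}n-\P(D=i)\Bigr|\Bigr\}.
$$
This tends to zero along our degree sequences. We use the following result of Bollob\'as and Riordan \cite[Theorem~2]{BR15}. For every $\eps>0$ there is $\delta_0>0$ such that, whenever $d_{\rm conf}(\mathbf d,D)<\delta_0$, the two largest component sizes of the configuration multigraph satisfy
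\begin{equation}\label{eq:BR}
\P(|L_1-\xi n|\ge\eps n)\le e^{-\delta_0n},\qquad\P(L_2\ge\eps n)\le e^{-\delta_0n}.
\end{equation}

\begin{proposition}
Under \eqref{eq:cm}, the uniformly rooted largest component converges locally to the Galton--Watson tree conditioned to be infinite. Its root degrees are uniformly integrable, and it is robustly connected.
\end{proposition}

\begin{proof}
The whole multigraph converges locally to the unconditioned tree \cite[Section~2]{BR15}. By \eqref{eq:BR}, the event that a uniform vertex lies in the largest component is approximated by the local event that its component has at least $k$ vertices, as first $n$ and then $k$ tend to infinity. This gives the local limit. Uniform integrability is inherited from $(D_n)$, since $L_1\ge\xi n/2$ outside an event of exponentially small probability and all degrees are $O(n)$.

Fix $\eps\in(0,\xi/2)$ and the corresponding $\delta_0$. Let $F$ be a set of half-edges of even cardinality at most $\eta n$. Removing $F$ changes $d_{\rm conf}$ by at most $2/n$ times the sum of the $\lceil\eta n\rceil$ largest degrees. By uniform integrability, this is less than $\delta_0/2$ if $\eta$ is small and $n$ is large. There are $O(n)$ half-edges, so for small $\eta$ the number of such sets $F$ is at most $e^{\delta_0n/2}$.

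Conditionally on the half-edges of $F$ being paired among themselves, the remaining half-edges are paired uniformly. By \eqref{eq:BR} and a union bound over $F$, with probability at least $1-e^{-\delta_0n/2}$ the deletion of any set of at most $\eta n/2$ edges leaves a component with at least $(\xi-\eps)n$ vertices. By uniform integrability again, there is $\delta>0$ such that any set of at most $\delta n$ vertices is incident to at most $\eta n/2$ edges. With high probability $L_2<\eps n$, so the surviving component lies inside the largest one, and $L_1\le(\xi+\eps)n$. Since $\eps$ is arbitrary, the largest component is robustly connected.
\end{proof}

\begin{thebibliography}{DDMP19}

\bibitem[AB92]{AB92} D.~Aldous and M.~Brown. Inequalities for rare events in time-reversible Markov chains I. In \emph{Stochastic Inequalities}, IMS Lecture Notes Monogr. Ser. 22, 1--16, 1992.

\bibitem[AL07]{AL07} D.~Aldous and R.~Lyons. Processes on unimodular random networks. \emph{Electron. J. Probab.} 12:1454--1508, 2007.

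\bibitem[ABS23]{ABS23} Y.~Alimohammadi, C.~Borgs and A.~Saberi. Locality of random digraphs on expanders. \emph{Ann. Probab.} 51, 2023.

\bibitem[BK05]{BK05} I.~Benjamini and G.~Kozma. A resistance bound via an isoperimetric inequality. \emph{Combinatorica} 25, 2005.

\bibitem[BS01]{BS01} I.~Benjamini and O.~Schramm. Recurrence of distributional limits of finite planar graphs. \emph{Electron. J. Probab.} 6, 2001.

\bibitem[BHT22]{BHT22} N.~Berestycki, J.~Hermon and L.~Teyssier. On the universality of fluctuations for the cover time. Preprint, 2022.

\bibitem[BHT26]{BHT26} N.~Berestycki, J.~Hermon and L.~Teyssier. Stationary hitting times on vertex-transitive graphs. arXiv:2601.03864, 2026.

\bibitem[BJR07]{BJR07} B.~Bollob\'as, S.~Janson and O.~Riordan. The phase transition in inhomogeneous random graphs. \emph{Random Structures Algorithms} 31:3--122, 2007.

\bibitem[BR15]{BR15} B.~Bollob\'as and O.~Riordan. An old approach to the giant component problem. \emph{J. Combin. Theory Ser. B} 113:236--260, 2015.

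\bibitem[\v CTW11]{CTW11} J.~\v Cern\'y, A.~Teixeira and D.~Windisch. Giant vacant component left by a random walk in a random $d$-regular graph. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 47, 2011.

\bibitem[DDMP19]{DDMP19} A.~Dembo, J.~Ding, J.~Miller and Y.~Peres. Cut-off for lamplighter chains on tori: dimension interpolation and phase transition. \emph{Probab. Theory Related Fields} 173, 2019.

\bibitem[Der24]{Der24} S.~Dereich. Traces left by random walks on large random graphs: local limits. arXiv:2403.14787, 2024.

\bibitem[Her18]{Her18} J.~Hermon. A spectral characterization for concentration of the cover time. arXiv:1809.00145, 2018.

\bibitem[Kri19]{Kri19} M.~Krivelevich. Expanders -- how to find them, and what to find in them. In \emph{Surveys in Combinatorics 2019}, Cambridge University Press, 2019.

\bibitem[Moh89]{Moh89} B.~Mohar. Isoperimetric numbers of graphs. \emph{J. Combin. Theory Ser. B} 47:274--291, 1989.

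\bibitem[SSV12]{SSV12} R.~Schilling, R.~Song and Z.~Vondra\v cek. \emph{Bernstein Functions: Theory and Applications}. Second edition, De Gruyter, 2012.

\bibitem[Szn09]{Szn09} A.-S.~Sznitman. Random walks on discrete cylinders and random interlacements. \emph{Probab. Theory Related Fields} 145, 2009.

\bibitem[Szn10]{Szn10} A.-S.~Sznitman. Vacant set of random interlacements and percolation. \emph{Ann. of Math.} 171:2039--2087, 2010.

\bibitem[Tei09]{Tei09} A.~Teixeira. Interlacement percolation on transient weighted graphs. \emph{Electron. J. Probab.} 14, 2009.

\bibitem[Win08]{Win08} D.~Windisch. Random walk on a discrete torus and random interlacements. \emph{Electron. Commun. Probab.} 13, 2008.

\bibitem[Win10]{Win10} D.~Windisch. Random walks on discrete cylinders with large bases and random interlacements. \emph{Ann. Probab.} 38, 2010.

\end{thebibliography}

\end{document}
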